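\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[english]{babel}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{proposition}[theorem]{\bf Proposition}
\numberwithin{equation}{section}
\def \R {{\mathbb R}}
\def \C {{\mathbb C}}
\def \L {\mathscr{L}}
\def \K {\mathscr{K}}
\def \cS {\mathcal{S}}
\def \cT {\mathcal{T}}
\def \cX {\mathcal{X}}
\def \eps {{\varepsilon}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Sharp Uniqueness Classes for Kolmogorov Equations and applications to Kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve T\"acklind's problem for the Kolmogorov equation $\partial_t u+v\cdot\nabla_x u=\Delta_v u$: we give a necessary and sufficient condition on the growth in $x$ and $v$ for uniqueness in the Cauchy problem. For instance, the bound $\exp(|x|^2\log^a|x|+|v|^2\log^b|v|)$ defines a uniqueness class exactly when $a\le 3$ and $b\le 1$. For Kolmogorov operators of any step, the analogous condition characterizes the maximum principle in a strip, and it remains sufficient for measurable coefficients.

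Uniqueness follows from a chain of energy estimates, weighted by the value function of an optimal control problem. Null solutions are obtained by duality, integrating the adjoint equation along characteristics in complex time.
\end{abstract}

\section{Introduction}

The uniqueness classes of the heat equation are described by a theorem of T\"acklind \cite{Tac}, which completes the work of Tychonoff \cite{Tyc}. Let $h$ be positive and non-decreasing. Then $u\equiv0$ is the only solution of
\begin{equation*}
 \partial_t u=\Delta u \ \text{ in } \R^N\times]0,T[,\qquad u(\cdot,0)=0,\qquad |u(x,t)|\le C e^{|x|h(|x|)},
\end{equation*}
if, and only if,
\begin{equation}\label{e-tack}
 \int_1^\infty\frac{dr}{h(r)}=\infty .
\end{equation}
Theorems of this kind are known for general parabolic equations (Oleinik and Radkevich \cite{OR}), on Riemannian manifolds (Grigor'yan \cite{Gri}, Ishige and Murata \cite{IM}), and for the non-degenerate Ornstein-Uhlenbeck operator (Flores and Garrig\'os \cite{FG}).

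In this article we consider the same problem for the Kolmogorov operator
\begin{equation}\label{e-K}
 \K u:=\partial_t u+v\cdot\nabla_x u-\gamma\, v\cdot\nabla_v u-\Delta_v u,\qquad (x,v)\in\R^d\times\R^d,
\end{equation}
where $\gamma\in\R$ is a friction coefficient. Here the standard uniqueness class is of Tychonoff type, $|u|\le Ce^{C(|x|^2+|v|^2)}$; see \cite{Pol95,DFP,AP}. Solutions that do not depend on $x$ show that a condition like \eqref{e-tack} is needed in the velocity. They give no information on the position, which is reached by the diffusion only through the drift.

Our main result is that, for arbitrary non-negative non-decreasing $h_0,h_1$, the bound
\begin{equation*}
 |u(x,v,t)|\le C\exp\big(|v|h_0(|v|)+|x|h_1(|x|)\big)
\end{equation*}
defines a uniqueness class for $\K$ if, and only if,
\begin{equation}\label{e-crit}
 \int_1^\infty\min\left\{\frac{R_0(s)^2}{s},\ \Big(\frac{R_1(s)^2}{s}\Big)^{1/3}\right\}\frac{ds}{s}=\infty,
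\end{equation}
where $R_j$ is the inverse of $r\mapsto rh_j(r)$. The condition has a meaning in control theory. If $\gamma=0$, the least energy $\int_0^t|\omega|^2$ that steers the system $\dot x=v$, $\dot v=\omega$ from $(x,v)$ to the origin in time $t$ is
\begin{equation*}
 \Psi(x,v,t)=\frac{|v|^2}{t}+\frac{12}{t^3}\Big|x+\frac t2 v\Big|^2 .
\end{equation*}
Thus the minimum in \eqref{e-crit} is, up to constants, the shortest time in which energy $s$ suffices to reach the origin from the region where $u$ may exceed $e^s$. Uniqueness holds when these times, summed over $s=2^k$, diverge.

\medskip

The plan is the following. Section \ref{s-main} contains the statements, and Section \ref{s-appl} gives examples and a comparison with earlier work. In Section \ref{s-control} we collect the properties of the value function. In Section \ref{s-max} we prove the maximum principle, and in Section \ref{s-sub} we show that its hypothesis is optimal. In Section \ref{s-null} we construct the null solutions and prove the main theorem.

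\subsection{Assumptions and main results}\label{s-main}

We write $z=(z_0,\dots,z_\kappa)\in\R^{m_0}\times\dots\times\R^{m_\kappa}=\R^N$. Let $B=(B_{ij})_{0\le i,j\le\kappa}$ be a constant real block matrix such that
\begin{equation}\label{e-B}
 B_{ij}=0\ \text{ for } i>j+1,\qquad \operatorname{rank}B_{j,j-1}=m_j\ \text{ for } 1\le j\le\kappa .
\end{equation}
A subscript $0$ on $\nabla,\dv,\Delta$ denotes differentiation in $z_0$. We set $Y=\partial_t+\langle Bz,\nabla\rangle$ and
\begin{equation*}
 \L_0u:=Yu-\Delta_0u,\qquad \L u:=Yu-\dv_0(A\nabla_0u)-\langle b,\nabla_0u\rangle-cu .
\end{equation*}
Every hypoelliptic Kolmogorov operator with constant diffusion and linear drift takes the form $\L_0$ in suitable coordinates \cite{LP}. The operator $\K$ is the case $\kappa=1$, $z_0=v$, $z_1=x$. The coefficients $A,b,c$ are real measurable functions of $(z,t)$ and, for some $0<\lambda\le1\le\Lambda$,
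\begin{equation}\label{e-coeff}
 \langle A\xi,\xi\rangle\ge\lambda|\xi|^2\quad(\xi\in\R^{m_0}),\qquad \|A\|\le\Lambda,\qquad |b|^2+|c|\le\Lambda(1+|z|^2).
\end{equation}
A \emph{weak subsolution} is a function $u\in C([0,T];L^2_{\rm loc}(\R^N))$ with $\nabla_0u\in L^2_{\rm loc}(\R^N\times]0,T[)$, such that $\L u\le0$ in the sense of distributions in $\R^N\times]0,T[$.

A \emph{growth function} is a function $\phi(r)=rh(r)$, where $h:[0,\infty[\,\to[0,\infty[$ is non-decreasing. Every non-negative convex function vanishing at $0$ is of this form, and $\phi\equiv0$ is allowed. Given growth functions $\phi_0,\dots,\phi_\kappa$, we put, for $s>0$,
\begin{gather}
 \Phi(z)=\sum_{j=0}^\kappa\phi_j(|z_j|),\qquad R_j(s)=\sup\{r\ge0:\phi_j(r)\le s\}\in\,]0,\infty],\nonumber\\
 \tau(s)=\min_{0\le j\le\kappa}\Big(\frac{R_j(s)^2}{s}\Big)^{\frac1{2j+1}} .\label{e-tau}
\end{gather}
The general form of \eqref{e-tack} and \eqref{e-crit} is
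\begin{equation}\tag{T}\label{T}
 \int_1^\infty\tau(s)\,\frac{ds}{s}=\infty .
\end{equation}

\begin{theorem}\label{th-main}
Let $d\ge1$, $\gamma\in\R$, $T>0$, and let $\Phi=\phi_0(|v|)+\phi_1(|x|)$, where $\phi_0,\phi_1$ are growth functions.
\begin{description}
\item[i)] Assume \eqref{T}. If $u\in C(\R^{2d}\times[0,T])$ solves $\K u=0$ for $0<t<T$, vanishes at $t=0$, and satisfies $|u|\le Ce^{C\Phi}$ for some $C>0$, then $u\equiv0$.
\item[ii)] If \eqref{T} fails, there is $u\in C^\infty(\R^{2d}\times\R)$, not identically zero in $\R^{2d}\times]0,T[$, such that
\begin{equation*}
 \K u=0\ \text{ and }\ |u|\le e^{\Phi}\quad\text{in }\R^{2d}\times\R,\qquad u=0\quad\text{for } t\le0 .
\end{equation*}
\end{description}
\end{theorem}

Part i) is a special case of our second result, which holds in every step $\kappa$.

\begin{theorem}\label{th-max}
Assume \eqref{e-B} and \eqref{e-coeff}, and let $T>0$.
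\begin{description}
\item[i)] Assume \eqref{T}. If $u$ is a weak subsolution of $\L$ with $u(\cdot,0)\le0$ and, for some $C_0>0$,
\begin{equation}\label{e-growth}
 I:=\int_0^T\!\!\int_{\R^N}u_+^2\,e^{-C_0(\Phi(z)+|z|^2)}\,dz\,dt<\infty,
\end{equation}
then $u\le0$.
\item[ii)] If \eqref{T} fails, then $\L_0$ has a locally Lipschitz weak subsolution $u\not\equiv0$ on $\R^N\times[0,T]$ with $u(\cdot,0)=0$ and $0\le u\le e^{\Phi}$.
\end{description}
\end{theorem}

For $\kappa\ge2$, this shows that \eqref{T} is necessary for the maximum principle. We do not know whether it is then also necessary for uniqueness of solutions.

\subsection{Applications to kinetic equations}\label{s-appl}

Theorem \ref{th-max} i), applied to $\pm f$, gives uniqueness for the kinetic Fokker-Planck equation
\begin{equation*}
 \partial_tf+v\cdot\nabla_xf+\mathbf F\cdot\nabla_vf=\dv_v(A\nabla_vf+\gamma vf),
\end{equation*}
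with $A$ as in \eqref{e-coeff} and any measurable force $\mathbf F$ of at most linear growth. When $A$ is the identity and $\mathbf F=0$, the function $e^{-d\gamma t}f$ solves $\K u=0$, so that the result is optimal. We make it explicit in two cases.

\begin{corollary}\label{cor}
\begin{description}
\item[i)] Let $a,b\ge0$. The bound
\[ |u|\le C\exp\big(|x|^2\log^a(e+|x|)+|v|^2\log^b(e+|v|)\big) \]
defines a uniqueness class for $\K$ if, and only if, $a\le3$ and $b\le1$.
\item[ii)] Let $h$ be positive and non-decreasing. The bound $|u|\le Ce^{|x|h(|x|)}$ defines a uniqueness class for $\K$ if, and only if,
\[ \int_1^\infty\frac{dr}{(r^2h(r))^{1/3}}=\infty . \]
\end{description}
\end{corollary}

Indeed, in case i) $\tau(s)$ is comparable to $(\log s)^{-\max\{a/3,\,b\}}$ for large $s$. In case ii) $R_0=\infty$, and Fubini's theorem gives
\[ \int_1^\infty R_1(s)^{2/3}s^{-4/3}ds=2\int_0^\infty\big(r\max\{1,rh(r)\}\big)^{-1/3}dr . \]
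In particular, for every $\eps>0$ there are null solutions that are \emph{bounded in the velocity} and are dominated by $\exp(|x|^2\log^{3+\eps}(e+|x|))$. For $\eps=0$ there are none, even if we allow the growth $\exp(|v|^2\log(e+|v|))$ in $v$.

\begin{remark}\rm
Condition \eqref{e-crit} does not split into a condition on $\phi_0$ and one on $\phi_1$. Define $R_j(s)^2=s f_j(\log s)^{2j+1}$, with $f_j(r)=1$ for $r\le0$. For $r>0$, let one of $f_0,f_1$ be equal to $e^{-r/8}$, while the other stays constant until its integral has increased by $1$, and then decays like $e^{-r/4}$ until it meets $e^{-r/8}$. Exchange the roles and repeat. Each $R_j$ is the inverse of a growth function $\phi_j$. Both $e^{\phi_0(|v|)}$ and $e^{\phi_1(|x|)}$ define uniqueness classes. Their product does not, since for it $\tau(s)=s^{-1/8}$.
\end{remark}

\subsubsection{Comparison with literature}

Uniqueness for Kolmogorov operators under a quadratic exponential bound is due to Polidoro \cite{Pol95} and to Di Francesco and Pascucci \cite{DFP}; see the survey \cite{AP} for further results, and Cinti \cite{Cin} for homogeneous Lie groups. With measurable coefficients, Auscher, Imbert and Niebel \cite{AIN} and Auscher \cite{Aus} prove uniqueness in global energy spaces. Uniqueness classes for general degenerate parabolic equations, including anisotropic classes of T\"acklind type, were studied by Sonin \cite{Son}, by Kamynin and Khimchenko \cite{KK80,KK85}, and by Vil'danova and Mukminov \cite{VM}. To our knowledge, no necessary and sufficient condition was available for $\K$, and both the threshold $|x|^2\log^3|x|$ and the null solutions of Theorem \ref{th-main} ii) are new.

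Several tools below are borrowed. Energy estimates with a weight solving a Hamilton-Jacobi inequality go back to Aronson \cite{Aro}. For operators with drift, the use of the value function as such a weight is taken from Cibelli, Polidoro and Rossi \cite{CPR}. The iteration over growing sets follows the scheme of \cite{Gri}. The propagation of positivity along controlled paths, used in Section \ref{s-sub}, is the principle behind the Harnack chains of \cite{Pol97,CPR}. The approach to uniqueness classes by duality and Fourier transform is classical \cite{GS}, and Gaussian convolution in time is a standard device in unique continuation \cite{Rob}. The main new step is Proposition \ref{p-apriori}.

\section{Kolmogorov Operators and The Optimal Control Problem}\label{s-control}

\subsection{The value function}

Let $\sigma:\R^{m_0}\to\R^N$ be the inclusion of the first block. The value function of the problem
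\begin{equation}\label{e-control}
 \dot y=By+\sigma\omega,\qquad y(0)=z,\quad y(t)=0,\qquad \int_0^t|\omega|^2\to\min,
\end{equation}
is the quadratic form
\begin{equation*}
 \Psi(z,t)=\langle C_t^{-1}z,z\rangle,\qquad C_t=\int_0^te^{-rB}\sigma\sigma^Te^{-rB^T}dr .
\end{equation*}
Only this formula will be used. We denote by $\widetilde\Psi$ the same function for the matrix $-B$, which also satisfies \eqref{e-B}.

\begin{lemma}\label{l-Psi}
The function $\Psi$ is non-increasing in $t$ and solves the Hamilton-Jacobi-Bellman equation
\begin{equation}\label{e-HJB}
 \partial_t\Psi=\langle Bz,\nabla\Psi\rangle-\tfrac14|\nabla_0\Psi|^2 .
\end{equation}
There is $D\ge1$, depending only on $B$, such that for $0<t\le1$ both $\Psi$ and $\widetilde\Psi$ satisfy
\begin{equation}\label{e-Psi}
 \frac1D\sum_j\frac{|z_j|^2}{t^{2j+1}}\le\Psi\le D\sum_j\frac{|z_j|^2}{t^{2j+1}},\qquad
 |\nabla_0\Psi|^2\le\frac Dt\,\Psi,\qquad \Delta_0\Psi\le\frac Dt .
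\end{equation}
\end{lemma}

\noindent{\sc Proof.} Let $\delta_tz=(t^{j+1/2}z_j)_j$. A change of variable gives $C_t=\delta_t\widehat C_t\delta_t$, where
\[ \widehat C_t=\int_0^1e^{-rB_t}\sigma\sigma^Te^{-rB_t^T}dr,\qquad B_t=(t^{1+j-i}B_{ij})_{i,j}. \]
By \eqref{e-B}, $B_t$ is a polynomial in $t$, and the ranges of $\sigma,B_t\sigma,\dots,B_t^\kappa\sigma$ span $\R^N$ for every $t\ge0$. Hence $\widehat C_t$ is positive definite, uniformly for $t\in[0,1]$. Since $\Psi=\langle\widehat C_t^{-1}\delta_t^{-1}z,\delta_t^{-1}z\rangle$, this gives \eqref{e-Psi}. Next, $0\le\dot C_t=\sigma\sigma^T-BC_t-C_tB^T$. With $p=C_t^{-1}z=\frac12\nabla\Psi$, we find $\partial_t\Psi=-\langle\dot C_tp,p\rangle=2\langle Bz,p\rangle-|\sigma^Tp|^2$. \hfill$\square$

\medskip

We shall work on the ellipsoids $E(\rho,\theta)=\{z:\Psi(z,\theta)\le\rho\}$, which increase with $\rho$ and $\theta$. By \eqref{e-Psi}, for $\theta,\theta'\in\,]0,1]$ and $\mu\ge1$,
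\begin{gather}
 |z_j|^2\le D\rho\,\theta^{2j+1}\quad\text{and}\quad |z|^2\le D\rho\,\theta\qquad\text{on }E(\rho,\theta),\label{e-size}\\
 E(\rho,\theta)\subset E(D^2\mu^{2\kappa+1}\rho,\theta')\qquad\text{if }\theta\le\mu\theta'.\label{e-nest}
\end{gather}

\subsection{Growth functions and time scales}

We agree that $s/\infty=0$. By definition, $\phi_j(r)\le s$ for $r<R_j(s)$, and $\phi_j(r)>s$ for $r>R_j(s)$. Since $\phi_j(r)/r$ is non-decreasing, it follows that $\phi_j(r)/r\ge s/R_j(s)$ for $r>R_j(s)$. Therefore
\begin{equation}\label{e-young}
 \frac{s}{R_j(s)}\,r\le s+\phi_j(r)\qquad\text{for every } r\ge0 .
\end{equation}
The same monotonicity gives $R_j(s)\le R_j(\mu s)\le\mu R_j(s)$ for $\mu\ge1$. Thus $s/R_j(s)$ is non-decreasing, and $\mu^{-1}\tau(s)\le\tau(\mu s)\le\mu\tau(s)$. In particular, for every $q>1$,
\begin{equation}\label{e-sum}
 \eqref{T}\quad\Longleftrightarrow\quad\sum_{i\ge0}\tau(q^i)=\infty .
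\end{equation}

When \eqref{T} fails we use a slowly varying majorant of this series. Given $M\ge2$, set
\begin{equation}\label{e-tauk}
 s_k=4^k,\qquad \tau_k=M\sum_{i\ge0}\left(\tfrac56\right)^{|i-k|}\tau(s_i),\qquad k\ge0 .
\end{equation}
Then
\begin{equation}\label{e-slow}
 \sum_k\tau_k<\infty,\qquad \frac56\le\frac{\tau_{k+1}}{\tau_k}\le\frac65,\qquad \tau_k\ge M\left(\tfrac56\right)^{|i-k|}\tau(s_i)\quad\text{for all } i,k .
\end{equation}

\section{Weighted Energy Estimates and The Maximum Principle}\label{s-max}

In this section we prove Theorem \ref{th-max} i). We first estimate a subsolution on one ellipsoid by its values on a larger one at an earlier time.

\begin{lemma}\label{l-step}
Let $\eps=\lambda/(8\Lambda^2)$. There is $C_1=C_1(B,\lambda,\Lambda)$ with the following property. Let $u$ be a weak subsolution of $\L$, let $\rho\ge1$, $0<\theta\le\frac12$, $0<t_1\le T$, and put $t_0=(t_1-\theta)_+$, $E=E(3\rho,2\theta)$. Then
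\begin{equation}\label{e-step}
 \int_{E(\rho,\theta)}u_+^2(\cdot,t_1)\le e^{C_1\theta(1+\rho\theta)}\left(\int_Eu_+^2(\cdot,t_0)+\frac{C_1}{\theta}\,e^{-2\eps\rho}\int_0^T\!\!\int_Eu_+^2\right).
\end{equation}
\end{lemma}

\noindent{\sc Proof.} Let $w$ be a Lipschitz function on $\R^N\times[t_0,t_1]$ with compact support. Testing $\L u\le0$ with $u_+w^2$ we obtain, for $t_0\le t\le t_1$,
\begin{align*}
 \frac12\Big[\int u_+^2w^2\Big]_{t_0}^{t}\le\int_{t_0}^t\!\int\Big(&u_+^2\,wYw-\langle A\nabla_0u,\nabla_0(u_+w^2)\rangle\\
 &+\langle b,\nabla_0u\rangle u_+w^2+\big(c+\tfrac12\tr B\big)u_+^2w^2\Big).
\end{align*}
To justify this, mollify the inequality in $(z,t)$ and multiply it by $(u^\delta)_+w^2$, where $u^\delta$ is the mollification of $u$. By Friedrichs' commutator lemma, $Yu^\delta-(Yu)^\delta\to0$ in $L^2_{\rm loc}$. We can then pass to the limit on compact subintervals of $]0,T[$, and reach the end points by continuity in $L^2_{\rm loc}$. By \eqref{e-coeff} and Young's inequality,
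\begin{equation}\label{e-energy}
 \Big[\int u_+^2w^2\Big]_{t_0}^{t}\le\int_{t_0}^t\!\int u_+^2\Big(2wYw+\frac1{2\eps}|\nabla_0w|^2+C(1+|z|^2)w^2\Big).
\end{equation}

Set $P(z,t)=\Psi(z,t_1+\theta-t)$. Equation \eqref{e-HJB} says that $YP=\frac14|\nabla_0P|^2$. We choose $w=\chi(P)$, where
\[
 \chi(r)=\begin{cases}1,& r\le\rho,\\ e^{-\eps(r-\rho)},&\rho\le r\le2\rho,\\ e^{-\eps\rho}(3-r/\rho)_+,& r\ge2\rho .\end{cases}
\]
Then $0\le w\le1$, the support of $w(\cdot,t)$ lies in $E$, and $w(\cdot,t_1)=1$ on $E(\rho,\theta)$. Moreover
\[ 2wYw+\frac1{2\eps}|\nabla_0w|^2=\frac12\chi'(P)\Big(\chi(P)+\frac{\chi'(P)}{\eps}\Big)|\nabla_0P|^2 . \]
This vanishes where $P<2\rho$. Elsewhere it is at most $\frac{3D}{2\eps\theta}e^{-2\eps\rho}$, by \eqref{e-Psi}. Finally $|z|^2\le6D\rho\theta$ on $E$, so \eqref{e-step} follows from \eqref{e-energy} and Gronwall's lemma. \hfill$\square$

\medskip

\noindent{\sc Proof of Theorem \ref{th-max} {\rm i)}.}
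{\bf Step 1.} We choose the scales. Let $q=3D^24^{2\kappa+1}$, and define $\beta\ge1$ by $2\eps\beta=C_0(\kappa+2)+2$. Fix $\delta\in\,]0,\frac12]$ such that $6D\beta\delta<1$ and $2C_1\beta\delta^2\le1$. Put
\[ \rho_i=\beta q^i,\qquad\theta_i=\delta\min\{1,\tau(q^i)\}. \]
By \eqref{e-sum}, $\sum\theta_i=\infty$. By \eqref{e-size} and \eqref{e-tau}, on $E(3\rho_i,2\theta_i)$ we have $|z|^2\le q^i$ and $|z_j|<R_j(q^i)$ for every $j$. Hence $\Phi+|z|^2\le(\kappa+2)q^i$ there, and \eqref{e-growth} gives
\begin{equation}\label{e-error}
 e^{-2\eps\rho_i}\int_0^T\!\!\int_{E(3\rho_i,2\theta_i)}u_+^2\le I\,e^{-2q^i}.
\end{equation}

{\bf Step 2.} We extract a nested chain. Let $i_0=0$, and let $i_{k+1}$ be the first $i>i_k$ such that $2^i\theta_i\ge2^{i_k}\theta_{i_k}$. This index exists because $\sum\theta_i=\infty$. The terms $\theta_i$ with $i_k<i<i_{k+1}$ add up to at most $\theta_{i_k}$. Thus
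\[ \sum_k\theta_{i_k}=\infty,\qquad \theta_{i_k}\ge2^{-i_k}\theta_0 . \]
Let $E_k=E(\rho_{i_k},\theta_{i_k})$. Since $2\theta_{i_k}\le4^{i_{k+1}-i_k}\theta_{i_{k+1}}$, the inclusion \eqref{e-nest} and the choice of $q$ give
\[ \sqrt3\,E_k\subset E(3\rho_{i_k},2\theta_{i_k})\subset E_{k+1}. \]
In particular the sets $E_k$ increase to $\R^N$.

{\bf Step 3.} Fix $t\in\,]0,T]$ and $n\ge0$. Put $t^{(n)}=t$ and $t^{(k+1)}=(t^{(k)}-\theta_{i_k})_+$ for $k\ge n$. After finitely many steps we reach the time $0$, where $u_+=0$. We apply Lemma \ref{l-step} at each of these steps. The product of the exponential factors in \eqref{e-step}, from step $n$ to step $k$, is at most
\[ \exp\big(C_1(T+1)+2C_1\beta\delta^2q^{i_k}\big)\le e^{C_1(T+1)}e^{q^{i_k}}. \]
Together with \eqref{e-error}, this yields
\[ \int_{E_n}u_+^2(\cdot,t)\le\frac{C_1e^{C_1(T+1)}I}{\theta_0}\sum_{k\ge n}2^{i_k}e^{-q^{i_k}}. \]
Letting $n\to\infty$ we get $u_+(\cdot,t)=0$. \hfill$\square$

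\section{Admissible Paths and Positive Subsolutions}\label{s-sub}

When \eqref{T} fails, there is a path of the control system in \eqref{e-control} that comes from infinity in finite time, and whose remaining cost stays below $\Phi$. We build a subsolution in a tube around it.

\medskip

\noindent{\sc Proof of Theorem \ref{th-max} {\rm ii)}.} We use $s_k,\tau_k$ from \eqref{e-tauk}, and set $t_k=\sum_{i\ge k}\tau_i$. The constants $\delta\in\,]0,\frac12]$ and $M$ are chosen in Step 3 and depend only on $B$.

{\bf Step 1.} By \eqref{e-B} there is a unit vector $\mathbf e\in\R^{m_0}$ such that $\mathbf e_j:=(-1)^jB_{j,j-1}\cdots B_{10}\mathbf e\ne0$ for every $j$, where $\mathbf e_0=\mathbf e$. The $j$-th block of $e^{-rB}\sigma\mathbf e$ is $r^j\mathbf e_j/j!+O(r^{j+1})$. So there are $r_0,c_0>0$ such that
\begin{equation}\label{e-block}
 \langle(e^{-rB}\sigma\mathbf e)_j,\mathbf e_j\rangle\ge c_0|\mathbf e_j|\,r^j\qquad\text{for } 0\le r\le r_0,\quad 0\le j\le\kappa .
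\end{equation}
Take $k_0$ so large that $t_{k_0}\le\min\{r_0,T,1\}$ and $s_{k_0}\ge2D/\delta$. Define
\[ \omega(t)=\sqrt{s_k/\tau_k}\;\mathbf e\quad\text{on } I_k:=\,]t_{k+1},t_k],\ k\ge k_0,\qquad y(t)=-\int_t^{t_{k_0}}e^{-(r-t)B}\sigma\omega(r)\,dr . \]
Then $\dot y=By+\sigma\omega$. Let $k>k_0$ and $t\in I_k$. We use \eqref{e-block}, keep only the integral over $I_{k-1}$, and recall \eqref{e-slow}. This gives $c_1=c_1(B)>0$ such that
\begin{equation}\label{e-path}
 |y_j(t)|^2\ge c_1s_k\tau_k^{2j+1},\qquad 0\le j\le\kappa .
\end{equation}

{\bf Step 2.} Let $\theta(t)$ be affine on each $\overline{I_k}$, with $\theta(t_k)=\delta\tau_k$. By \eqref{e-slow}, $\dot\theta\le1$ and $\frac12\delta\tau_k\le\theta\le2\delta\tau_k$ on $I_k$. Hence $\theta\le1$ and $D/\theta\le|\omega|^2$. For $0<t\le t_{k_0+1}$ set
\[ V(z,t)=\tfrac12\widetilde\Psi(z-y(t),\theta(t)),\qquad \ell(t)=\int_t^{t_{k_0+1}}|\omega|^2,\qquad U=e^{\ell-V}. \]
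Since $\partial_t\widetilde\Psi\le0$ and $\dot\theta\le1$, equation \eqref{e-HJB} for $-B$ gives
\[ YV\ge-\tfrac12|\nabla_0V|^2-\langle\omega,\nabla_0V\rangle\ge-|\nabla_0V|^2-\tfrac12|\omega|^2 . \]
Therefore
\[ \frac{\L_0U}{U}=-|\omega|^2-YV-|\nabla_0V|^2+\Delta_0V\le-\frac{|\omega|^2}{2}+\frac{D}{2\theta}\le0 . \]
It follows that $u=(U-1)_+$ is a weak subsolution. It is positive at $(y(t),t)$ for $t<t_{k_0+1}$, and it vanishes at $t=t_{k_0+1}$. We extend it by zero to later times and to $t=0$.

{\bf Step 3.} Let $t\in I_k$, $k>k_0$, and suppose $u(z,t)>0$. Then $V\le\ell\le2s_k$, so $|z_j-y_j(t)|^2\le8D\delta s_k\tau_k^{2j+1}$ by \eqref{e-Psi}. If $32D\delta\le c_1$, then \eqref{e-path} gives
\[ |z_j|^2\ge\tfrac14c_1s_k\tau_k^{2j+1},\qquad0\le j\le\kappa . \]
As $s_k\tau_k\to\infty$, on each bounded set $u$ vanishes for small $t$. Thus $u$ is locally Lipschitz up to $t=0$. Now let $j$ attain the minimum in $\tau(s_{k+1})$, and take $M>20/c_1$. By \eqref{e-slow},
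\[ R_j(s_{k+1})^2=4s_k\tau(s_{k+1})^{2j+1}\le\frac5M\,s_k\tau_k^{2j+1}<|z_j|^2 . \]
Hence $\Phi(z)>s_{k+1}\ge\ell(t)$, and $u\le e^{\Phi}$. \hfill$\square$

\section{Null Solutions and Proof of the Main Theorem}\label{s-null}

The function just constructed is only a subsolution. To obtain a solution we argue by duality. Until the final proof we take $d=1$, $\Phi=\phi_0(|v|)+\phi_1(|x|)$, and we assume that \eqref{T} fails. Let
\[ \cX=L^1\big(\R^2\times]0,\infty[\,,\ e^{\Phi}dx\,dv\,dt\big). \]
For $\psi\in C_0^\infty(\R^3)$ and $\zeta=(\xi,\eta)\in\C^2$ we set
\begin{equation}\label{e-FG}
 F(t,\zeta)=\int_{\R^2}e^{\xi x+\eta v}\,\psi\,dx\,dv,\qquad G(t,\zeta)=\int_{\R^2}e^{\xi x+\eta v}\,\K^*\psi\,dx\,dv,
\end{equation}
where $\K^*$ is the formal adjoint of $\K$. These functions are entire in $\zeta$, and an integration by parts gives
\begin{equation}\label{e-transport}
 -\partial_tF+(\xi-\gamma\eta)\partial_\eta F-\eta^2F=G .
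\end{equation}
The norm of $\K^*\psi$ in $\cX$ controls $G$ only when $\re\zeta$ is suitably restricted. If $\phi_0\equiv0$, for example, we need $\re\eta=0$. The real characteristics of \eqref{e-transport} do not respect this constraint, so we follow them in complex time.

\subsection{Characteristics in complex time}

Given $\gamma'\in\R$ and $(\xi,\eta_0)\in\C^2$, let $\eta(w)$ and $Q(w)$ be the entire functions defined by
\begin{equation}\label{e-char}
 \frac{d\eta}{dw}=-(\xi-\gamma'\eta),\quad\eta(0)=\eta_0,\qquad\frac{dQ}{dw}=\eta^2,\quad Q(0)=0 .
\end{equation}
We write $\mu=\xi-\gamma'\eta$, so that $\mu(w)=\mu_0e^{\gamma'w}$. We fix $\alpha=1/100$ and $C_\alpha=800\alpha^{-3}$.

\begin{lemma}\label{l-paths}
Let $\Theta\ge1$, $K=32\Theta+C_\alpha$ and $|\gamma'|\le\alpha/(8K)$. In each of the cases below there is a path in the $w$-plane, starting at $0$ and of length at most $K$, such that
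\begin{equation}\label{e-good}
 \re Q\le C_\alpha\ \text{ along the path},\qquad\re Q\le-\Theta\ \text{ at its end point}.
\end{equation}
\begin{description}
\item[a)] $|\re\eta_0|\le1$, $|\re\mu_0|\le3$ and $|\im\mu_0|\ge\alpha$. In this case $\re\eta$ is constant along the path.
\item[b)] $|\eta_0|\ge1$ and $|\mu_0|\le4$. In this case $|\eta-\eta_0|\le5\Theta^{1/3}$ along the path.
\end{description}
\end{lemma}

It is essential that $C_\alpha$ does not depend on $\Theta$.

\medskip

\noindent{\sc Proof.} a) By complex conjugation we may assume $\im\mu_0\ge\alpha$. Write $\mu=|\mu|e^{i\vartheta}$. At $w=0$ we have $\sin\vartheta\ge\alpha/4$. For $|w|\le K$ we have $|\gamma'w|\le\alpha/8$, hence $\sin\vartheta\ge\alpha/8$ and $|\mu|\ge\alpha/2$. Consider the unit speed path defined by $dw/dr=ie^{-i\vartheta(w)}$, for $0\le r\le\Theta+C_\alpha$. Along it $d\eta/dr=-i|\mu|$. So $\beta=\re\eta$ is constant, and $y=\im\eta$ decreases with speed at least $\alpha/2$. Moreover
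\[ \frac{d}{dr}\re Q=(\beta^2-y^2)\sin\vartheta-2\beta y\cos\vartheta\le1+2|y|-\frac\alpha8y^2 . \]
The right hand side never exceeds $9/\alpha$, and it is at most $-1$ when $|y|\ge20/\alpha$. The set of $r$ where $|y|<20/\alpha$ has length at most $80/\alpha^2$. Hence $\re Q\le C_\alpha-r$, which gives \eqref{e-good}.

b) If $\mu_0=0$, then $\eta$ is constant and we take $w=-r/\eta_0^2$, $0\le r\le\Theta$. Otherwise let $y(r)$, $0\le r\le2\Theta$, be a continuous cube root of $\eta_0^3+3\mu_0r$ with $y(0)=\eta_0$. This curve is absolutely continuous, $y^2\dot y=\mu_0$, and its length is
\[ l=\int_0^{2\Theta}|\mu_0|\,|\eta_0^3+3\mu_0r|^{-2/3}dr . \]
For a suitable real $r_*$ we have $|\eta_0^3+3\mu_0r|\ge3|\mu_0||r-r_*|$. Therefore
\begin{equation}\label{e-length}
 l\le3(|\mu_0|\Theta)^{1/3}\le5\Theta^{1/3}.
\end{equation}
We also have $l\le16\Theta|\mu_0|$. If $|\mu_0|\ge1/(12\Theta)$ this follows from \eqref{e-length}, and otherwise from $|\eta_0^3+3\mu_0r|\ge\frac12$. Since $|\gamma'|\le1/(32\Theta)$, we deduce that $|\xi-\gamma'y(r)-\mu_0|\le|\mu_0|/2$. Thus the path
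\[ w(r)=-\int_0^r\frac{\dot y}{\xi-\gamma'y} \]
has length at most $32\Theta$. The functions $\eta(w(r))$ and $y(r)$ solve the same linear Cauchy problem, so they agree. Finally $dQ/dr=-\mu_0/\mu$, and $|\mu/\mu_0-1|\le\frac12$ implies $\re(\mu_0/\mu)\ge\frac23$. Hence $\re Q\le-\frac23r$, and \eqref{e-good} follows. \hfill$\square$

\subsection{An a priori estimate for the adjoint equation}

We now fix the constants. Let $C_*=2C_\alpha+10$. Since $4^{1/3}<9/5$, there is an integer $n\ge1$ such that
\begin{equation}\label{e-n}
 1+5\Theta^{1/3}\le(9/5)^n,\qquad\text{where }\Theta:=4^nC_* .
\end{equation}
Let $K$ be as in Lemma \ref{l-paths}, and let $L=K(1+\sqrt\Theta)$. We take $s_k,\tau_k$ from \eqref{e-tauk} with $M=5^n$, and in this section we put
\[ t_k=L\sum_{i\ge k}\tau_i,\qquad a_k=\sqrt{s_k/\tau_k^3},\qquad b_k=\sqrt{s_k/\tau_k}. \]
By \eqref{e-slow},
\begin{equation}\label{e-ab}
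 t_k\to0,\qquad a_{k+1}\ge\tfrac32a_k,\qquad b_{k+1}\ge\tfrac95b_k,\qquad a_k+b_k=o(s_k).
\end{equation}
Fix $k_0\ge1$ such that $\tau_k\le1$ and $|\gamma|\tau_k\le\alpha/(8K)$ for $k\ge k_0$. We introduce two increasing families of tubes in $\C^2$:
\begin{align*}
 \cS_k&=\Big\{|\re\xi|\le\frac{s_k}{R_1(s_k)},\ |\re\eta|\le\frac{s_k}{R_0(s_k)}\Big\},\\
 \cT_k&=\cS_k\cap\big\{|\re\xi|\le a_k,\ |\re\eta|\le b_k\big\}.
\end{align*}
If the minimum in $\tau(s_k)$ is attained at $j$, then $s_k/R_j(s_k)=\sqrt{s_k/\tau(s_k)^{2j+1}}$. Also, \eqref{e-slow} gives $\tau_{k+1}\ge4\tau(s_k)$ and $\tau_{k+n}\ge4^n\tau(s_k)$. So, for every $k$, at least one of the following holds:
\begin{equation}\label{e-cases}
 \text{(X)}\quad a_{k+1}\le\frac{s_k}{R_1(s_k)},\qquad\qquad\text{(V)}\quad b_{k+n}\le\frac{s_k}{R_0(s_k)} .
\end{equation}

\begin{proposition}\label{p-apriori}
Let $\psi\in C_0^\infty(\R^3)$ satisfy $\|\K^*\psi\|_{\cX}\le1$. For every $k\ge k_0$ there is a positive measure $\nu$ on $[-t_k,t_k]$, with total mass in $[\frac12,1]$, such that
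\[ \Big|\int F(t_k+r,\zeta)\,\nu(dr)\Big|\le e^{C_*s_k}\qquad\text{for every }\zeta\in\cT_k . \]
\end{proposition}

\noindent{\sc Proof.} {\bf Step 1.} We set up a downward induction. Since $\psi$ has compact support, \eqref{e-ab} shows that there is $k_1$, as large as we wish, such that $|F|\le e^{C_*s_i}$ on $\R\times\cT_i$ for every $i\ge k_1$. Let $F_{k_1}=F$ and, for $k_0\le k<k_1$,
\[ F_k(t,\zeta)=\int_{-L}^L\chi_k(r)F_{k+1}(t+\tau_kr,\zeta)\,dr,\qquad\chi_k(r)=\frac{\sqrt{s_k}}{K\sqrt\pi}\,e^{-s_kr^2/K^2}. \]
Define $G_k$ from $G$ in the same way. Each pair $F_k,G_k$ satisfies \eqref{e-transport}. The integral of $\chi_k$ over $[-L,L]$ lies between $1-e^{-s_k}$ and $1$. So $F_k(t,\zeta)=\int F(t+r,\zeta)\,\nu(dr)$, for a measure $\nu$ as in the statement. By \eqref{e-young}, $|e^{\xi x+\eta v}|\le e^{2s_i+\Phi}$ for $\zeta\in\cS_i$. Hence, for all $i$ and all $k_0\le k\le k_1$,
\begin{equation}\label{e-G}
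 \int_{t_k}^\infty|G_k(t,\zeta)|\,dt\le e^{2s_i},\qquad\zeta\in\cS_i .
\end{equation}
It suffices to prove that, for $k_0\le k\le k_1$,
\begin{equation}\label{e-ind}
 |F_k(t,\zeta)|\le e^{C_*s_i}\qquad\text{whenever } i\ge k,\ \zeta\in\cT_i,\ t\ge t_k .
\end{equation}
This holds for $k=k_1$. Assume it for $k+1$. Since $t_k-L\tau_k=t_{k+1}$, averaging gives \eqref{e-ind} for $i>k$. It remains to treat $i=k$. We fix $t\ge t_k$ and drop the index $k$ from $s_k,\tau_k,a_k,b_k,\chi_k$.

{\bf Step 2.} We rescale and pass to complex time. The function
\[ H(w,\xi,\eta)=\int_{-L}^L\chi(r-w)\,F_{k+1}(t+\tau r,a\xi,b\eta)\,dr \]
is entire, and $H(0,\xi,\eta)=F_k(t,a\xi,b\eta)$. Put $\gamma'=\gamma\tau$. Using $a\tau=b$ and $b^2\tau=s$, and integrating by parts in $r$, we obtain from \eqref{e-transport}
\begin{equation}\label{e-H}
 -\partial_wH+(\xi-\gamma'\eta)\partial_\eta H-s\eta^2H=J,
\end{equation}
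where
\[ J=\tau\int_{-L}^L\chi(r-w)G_{k+1}(t+\tau r,a\xi,b\eta)\,dr+\Big[\chi(r-w)F_{k+1}(t+\tau r,a\xi,b\eta)\Big]_{r=-L}^{r=L}. \]
Let $\Omega=\{(\xi,\eta):(a\xi,b\eta)\in\cS_k\cap\cT_{k+n}\}$. For $|w|\le K$ we have
\[ |\chi(r-w)|\le e^s\chi(r-\re w),\qquad|\chi(\pm L-w)|\le K^{-1}\sqrt s\,e^{s-\Theta s}. \]
Since $C_*s_{k+n}=\Theta s$, the induction hypothesis and \eqref{e-G} give, for $|w|\le K$ and $(\xi,\eta)\in\Omega$,
\begin{equation}\label{e-HJ}
 |H|\le e^{(\Theta+1)s},\qquad|J|\le K^{-1}\sqrt s\,(e^{3s}+2e^s)\le K^{-1}e^{4s}.
\end{equation}

We call $(\xi,\eta_0)$ \emph{good} if there is a path from $0$, of length at most $K$, that satisfies \eqref{e-good} and along which $(\xi,\eta(w))\in\Omega$. By \eqref{e-char} and \eqref{e-H},
\[ \frac{d}{dw}\Big(e^{sQ(w)}H(w,\xi,\eta(w))\Big)=-e^{sQ(w)}J(w,\xi,\eta(w)). \]
We integrate along the path and use \eqref{e-HJ}. The result is
\begin{equation}\label{e-goodbound}
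 |H(0,\xi,\eta_0)|\le e^s+e^{(C_\alpha+4)s}\le e^{C_*s/2}\qquad\text{at every good point}.
\end{equation}

{\bf Step 3.} Suppose that (X) holds, and let $(a\xi_0,b\eta_0)\in\cT_k$. Consider the circle $\xi=\xi_0+\frac12e^{i\vartheta}$. By \eqref{e-ab} and (X), on this circle $(a\xi,b\eta_0)\in\cS_k\cap\cT_{k+1}$. So \eqref{e-ind} with $i=k+1$ gives $|H(0,\xi,\eta_0)|\le e^{4C_*s}$ there. By Lemma \ref{l-paths} a), the point $(\xi,\eta_0)$ is good unless $|\im(\xi-\gamma'\eta_0)|<\alpha$. This inequality confines $\sin\vartheta$ to an interval of length $4\alpha$. It can therefore hold on at most a fraction $\pi^{-1}\arccos(1-4\alpha)<\frac18$ of the circle. As $\log|H(0,\cdot,\eta_0)|$ is subharmonic,
\[ \log|H(0,\xi_0,\eta_0)|\le\tfrac12C_*s+\tfrac18\cdot4C_*s=C_*s . \]

{\bf Step 4.} Suppose that (V) holds. Fix $\xi$ with $(a\xi,0)\in\cT_k$, and let $|\re\eta_0|\le1$. By \eqref{e-ab} and (V), $\Omega$ contains every $(\xi,\eta)$ with $|\re\eta|\le(9/5)^n$. Note that $|\re\mu_0|\le2$. Assume first $|\eta_0|\ge1$. If $|\im\mu_0|\ge\alpha$, then $(\xi,\eta_0)$ is good by Lemma \ref{l-paths} a). Otherwise $|\mu_0|\le4$, and the point is good by Lemma \ref{l-paths} b) and \eqref{e-n}. So the bound \eqref{e-goodbound} holds when $|\eta_0|\ge1$. The maximum modulus principle extends it to $|\eta_0|<1$.

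In both cases \eqref{e-ind} holds for $i=k$, and the induction is complete. \hfill$\square$

\medskip

We can now prove the main theorem.

\medskip

\noindent{\sc Proof of Theorem \ref{th-main}.} The vector fields $\partial_{v_i}$, $Y$ and $[\partial_{v_i},Y]$ span $\R^{2d+1}$ at every point. By H\"ormander's theorem \cite{Hor}, every distributional solution of $\K u=0$ in an open set is smooth there. Part i) then follows from Theorem \ref{th-max} i), applied to $u$ and $-u$.

In part ii) it suffices to consider $d=1$. Indeed, a solution of the one-dimensional equation in $(x_1,v_1,t)$ solves $\K u=0$ in every dimension, and $\phi_0,\phi_1$ are non-decreasing. Fix a non-negative $g\in C_0^\infty(\R^2\times]T/2,T[)$ with $\|g\|_{\cX}=\frac12$. We claim that
\begin{equation}\label{e-claim}
 g\ \text{ is not in the closure in $\cX$ of }\ \big\{\K^*\psi|_{t>0}:\psi\in C_0^\infty(\R^3)\big\}.
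\end{equation}

Suppose that $\K^*\psi_l\to g$ in $\cX$. We may assume $\|\K^*\psi_l\|_{\cX}\le1$. Let $F^l,G^l$ be given by \eqref{e-FG} for $\psi_l$. Let $\eta(w),Q(w)$ be as in \eqref{e-char}, with $\gamma'=\gamma$. Integrating \eqref{e-transport} along real $w$ we find
\begin{equation}\label{e-duhamel}
 F^l(t,\xi,\eta_0)=\int_0^\infty e^{Q(w)}G^l(t+w,\xi,\eta(w))\,dw .
\end{equation}
Put $G^\infty=\int e^{\xi x+\eta v}g\,dx\,dv$, and define $F^\infty$ from $G^\infty$ by \eqref{e-duhamel}. This function is continuous, and entire in $\zeta$. If $\zeta\in i\R^2$, then $\eta(w)\in i\R$ and $Q(w)\le0$ for $w\ge0$. Hence
\begin{equation}\label{e-conv}
 |F^l(t,\zeta)-F^\infty(t,\zeta)|\le\|\K^*\psi_l-g\|_{\cX}\qquad\text{for } t\ge0,\ \zeta\in i\R^2 .
\end{equation}

Fix $k\ge k_0$. Let $\zeta_k=(a_k,0)$ if (X) holds, and $\zeta_k=(0,b_k)$ otherwise. By \eqref{e-cases}, $p\zeta_k\in\cT_k$ whenever $|\re p|\le1$. Let $\nu_l$ be the measure that Proposition \ref{p-apriori} associates with $\psi_l$ and $k$. The holomorphic functions
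\[ f_l(p)=\int(F^l-F^\infty)(t_k+r,p\zeta_k)\,\nu_l(dr) \]
are locally uniformly bounded in the strip $|\re p|<1$. By \eqref{e-conv} they tend to $0$ on the imaginary axis. Vitali's theorem gives $f_l(\frac12)\to0$. Since $F^\infty\ge0$ for real $\zeta$, and $\nu_l$ has mass at least $\frac12$, we conclude that
\begin{equation}\label{e-upper}
 \min_{0\le t\le2t_k}F^\infty(t,\zeta_k/2)\le2e^{C_*s_k}.
\end{equation}

On the other hand, let $\zeta\in\R^2$ and $0\le t\le T/4$. Only $w\in[T/4,T]$ contributes to $F^\infty(t,\zeta)$. For these $w$ we have $|\eta(w)|\le C|\zeta|$ and $Q(w)\ge Q(T/4)\ge c|\zeta|^2$, with $c>0$. The last inequality holds because $Q(T/4)=\int_0^{T/4}\eta^2$ is a quadratic form in $\zeta$ that vanishes only at $\zeta=0$. As $g\ge0$ has compact support, it follows that
\[ F^\infty(t,\zeta)\ge e^{c|\zeta|^2-C'|\zeta|}\int_{\R^3}g . \]
But $t_k\to0$ and $|\zeta_k|^2/s_k\ge1/\tau_k\to\infty$. This contradicts \eqref{e-upper} for large $k$, and proves \eqref{e-claim}.

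By the Hahn-Banach theorem there is a measurable function $u$ on $\R^2\times]0,\infty[$ such that $|u|\le e^\Phi$ almost everywhere, $\int ug\ne0$, and $\int u\,\K^*\psi=0$ for every $\psi\in C_0^\infty(\R^3)$. Extend $u$ by zero to $t\le0$. Then $\K u=0$ in $\R^3$ in the sense of distributions, so $u$ is smooth. The bound $|u|\le e^\Phi$ holds everywhere, because $\phi_0,\phi_1$ are non-decreasing and continuous at $0$. Finally $u$ does not vanish identically on the support of $g$, which lies in $\R^2\times]0,T[$. \hfill$\square$

\end{document}
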